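\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ecal}{\mathcal{E}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[Bergman embeddings of degenerating surfaces]{A short proof of the convergence of Bergman embeddings of degenerating hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Sun proved that when closed hyperbolic surfaces degenerate to a surface with cusps, their embeddings by suitable orthonormal bases of $k$-differentials converge, for large $k$, to the embedded limit surface with a chain of two lines attached to each pair of cusps. We give a short proof based on Laurent series, Montel's theorem and the Riemann--Roch formula. It works for every $k\geq 4$.
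\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The boundary of the moduli space of curves of genus $g\geq2$ has two descriptions. Algebraically, a curve acquires nodes \cite{DM}. Metrically, some closed geodesics of a hyperbolic surface shrink, and each leaves a pair of cusps behind. Embeddings by $L^2$-orthonormal bases, in the spirit of \cite{Donaldson}, turn the metric degeneration back into a sequence of projective curves. J.~Sun \cite{Sun} determined their limit, and the purpose of this article is to give a simpler proof of his theorem.

Let $(C_j,g_j)$, $j\geq1$, be closed Riemann surfaces of genus $g$ with their metrics of curvature $-1$. Suppose that they converge in the pointed Gromov--Hausdorff sense to a complete hyperbolic surface $(C_0,g_0)$, where $C_0=\overline{C}_0\setminus\{p_1,\dots,p_{2d}\}$ and $\overline C_0$ is a compact, possibly disconnected, Riemann surface. We use the standard description of this convergence (see \cite[IV.5.1]{Hummel} or \cite[\S2]{RT}). There are disjoint simple closed geodesics $\gamma_{j,1},\dots,\gamma_{j,d}\subset C_j$ of lengths $2\pi\epsilon_{j,\alpha}\to0$, and orientation-preserving diffeomorphisms
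$$\psi_j:C_0\to C_j\setminus\bigcup_\alpha\gamma_{j,\alpha},\qquad \psi_j^*g_j\to g_0\ \text{ in }C^\infty_{\rm loc},$$
which take the ends $p_\alpha$ and $p_{\alpha+d}$ to the two sides of $\gamma_{j,\alpha}$.

For $j\geq0$, let $\hcal_{j,k}$ be the space of holomorphic sections of $K_{C_j}^k$ that have finite norm for the product
$$\langle s,t\rangle=\int_{C_j}(s,t)_{h_j}\,\omega_j,$$
where $h_j$ and $\omega_j$ are the Hermitian metric and the area form given by $g_j$. For $j\geq 1$ and $k\geq4$ its dimension is $N_k+1=(2k-1)(g-1)$, and a basis defines an embedding $\Phi_{j,k}:C_j\to\CP^{N_k}$. We recall in Section~\ref{sec-cusp} that a basis of $\hcal_{0,k}$ defines an embedding
$$\Phi_{0,k}:\overline C_0\to\CP^{N_k-d}\subset\CP^{N_k}$$
into the subspace where the last $d$ coordinates vanish. Let $v_1,\dots,v_d$ be the last $d$ vectors of the standard basis of $\C^{N_k+1}$. For $1\leq\alpha\leq d$, let $\ell_\alpha$ and $\ell_{\alpha+d}$ be the lines joining $[v_\alpha]$ to $\Phi_{0,k}(p_\alpha)$ and to $\Phi_{0,k}(p_{\alpha+d})$ respectively. They meet only at $[v_\alpha]$, so they form a chain between the images of the two ends.

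\begin{theo}[Sun \cite{Sun}, for large $k$]\label{main}
Let $k\geq4$, and define $\Phi_{0,k}$ by any orthonormal basis of $\hcal_{0,k}$. Then there are orthonormal bases of the spaces $\hcal_{j,k}$, $j\geq1$, such that $\Phi_{j,k}(C_j)$ converges in the Hausdorff distance of $\CP^{N_k}$ to
$$Y=\Phi_{0,k}(\overline C_0)\cup\bigcup_{\alpha=1}^d(\ell_\alpha\cup\ell_{\alpha+d}).$$
\end{theo}

The bound $k\geq4$ is the natural one: if a component of $C_0$ is a thrice-punctured sphere, then $\Phi_{0,k}$ is not an embedding for $k\leq3$.

The original proof constructs the bases by cutting off local sections and correcting them with H\"ormander's estimate. It relies on Bergman kernel estimates for large $k$, which go back to \cite{SunSun}, and on a comparison of minimal solutions of $\bar\partial$-equations on different surfaces. Sun has since extended the theorem to K\"ahler--Einstein manifolds of higher dimension \cite{Sun2,Sun3}.

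Here we solve no $\bar\partial$-equation and estimate no Bergman kernel. We take limits of sections on $C_j$, and a dimension count shows that they fill $\hcal_{0,k}$. The lines come from a comparison of two numbers. A collar is an annulus $zw=q$ with $q=e^{-\pi/\epsilon}$, and the factor $\lambda$ that normalizes $(dz/z)^k$ on it is only of order $\epsilon^{k-1/2}$. Deep in the collar the embedding is modelled on $[\lambda:z:w]$. This is the conic $Z_1Z_2=(q/\lambda^2)Z_0^2$, which breaks into two lines because $q/\lambda^2\to0$.

The ingredients have precedents. Bases of quadratic differentials adapted to the constant Laurent coefficients appear in the work of Masur \cite{Masur}, and normal families of $k$-differentials on degenerating annuli are treated by Wolpert \cite{Wolpert}. For $k=2$, Rupflin, Topping and Zhu \cite{RTZ} showed that the differentials with vanishing constant coefficients converge to $\hcal_{0,2}$, and Rupflin and Topping \cite{RT} showed that their orthogonal complement concentrates on the collars. Lemmas~\ref{lem-compact} and~\ref{lem-basis} are close relatives of these results. The idea of normalizing by an auxiliary product that does not blow up on the collars is used by Song, Sturm and Wang \cite{SSW}. They integrate over the thick part only, and their limit is the stable curve itself. We do not use any of these results in the proof.

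Section~\ref{sec-cusp} describes $\hcal_{0,k}$. Section~\ref{sec-collar} introduces coordinates on the collars and proves a compactness lemma. In Section~\ref{sec-conv} we choose the bases and find the limit of the images. The integer $k\geq4$ is fixed throughout.

\section{Punctured model}\label{sec-cusp}

Put $R=e^{-\pi}/3$. The punctures have disjoint neighborhoods $\{|z_\alpha|<3R\}$ in which, writing $z_\alpha=e^{-\tau+i\theta}$,
$$g_0=\tau^{-2}(d\tau^2+d\theta^2);$$
see \cite[\S4.4]{Buser}. For $1\leq \alpha\leq d$ we use the frame $\eta=dz_\alpha/z_\alpha$ near $p_\alpha$, and $\eta=-dz_{\alpha+d}/z_{\alpha+d}$ near $p_{\alpha+d}$. On a region with metric $\rho(\tau)^{-2}(d\tau^2+d\theta^2)$ we have
\begin{equation}\label{norm}
\|\phi\,\eta^k\|^2=\int|\phi|^2\rho^{2k-2}\,d\tau\,d\theta .
\end{equation}
This fixes the constant in the normalization of $h_j$, which has no effect on the maps $\Phi_{j,k}$.

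Let $D=\sum p_\alpha$ and $L=K_{\overline C_0}^k\otimes\mathcal O((k-1)D)$. Thus $z_\alpha\eta^k$ is a local frame of $L$ at $p_\alpha$.

\begin{lem}\label{lem-dim}
We have $\hcal_{0,k}=H^0(\overline C_0,L)$. This space has dimension $n:=N_k+1-d$, and $L$ is very ample.
\end{lem}

\begin{proof}
By \eqref{norm}, the squared norm of $\sum_m c_mz_\alpha^m\eta^k$ near $p_\alpha$ is
$$2\pi\sum_m|c_m|^2\int^\infty e^{-2m\tau}\tau^{2k-2}d\tau.$$
It is finite exactly when $c_m=0$ for all $m\leq0$, which is the first assertion.

Consider a component of $\overline C_0$ of genus $\nu$ with $r$ punctures. Hyperbolicity gives $\mu:=2\nu-2+r\geq1$, so on this component
$$\deg L=2\nu-2+(k-1)\mu\geq2\nu+1 .$$
Hence $L$ is very ample there, and by Riemann--Roch its sections form a space of dimension $\deg L+1-\nu=(k-\frac12)\mu-\frac r2$. Now sum over the components, using $\sum\mu=-\chi(C_0)=2g-2$ and $\sum r=2d$.
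\end{proof}

\section{The collar model}\label{sec-collar}

Fix $\alpha\leq d$, take $j$ large, and write $\epsilon=\epsilon_{j,\alpha}$. By the collar lemma (\cite[Theorem 4.1.1]{Buser}, in the coordinates of \cite[\S2]{RT}), the geodesics $\gamma_{j,\alpha}$ have disjoint neighborhoods
$$|t|<\frac1\epsilon\Big(\frac\pi2-\arctan\sinh\pi\epsilon\Big),\qquad g_j=\frac{\epsilon^2}{\cos^2\epsilon t}(dt^2+d\theta^2).$$
Put $\tau=\frac{\pi}{2\epsilon}-t$ and
$$z=e^{-\tau+i\theta},\qquad q=e^{-\pi/\epsilon},\qquad w=q/z .$$
We choose the signs of $t$ and $\theta$ so that $t>0$ is the side of $p_\alpha$ and $z$ is holomorphic. Since $\arctan\sinh x\leq x$, the collar contains the annulus $\{|z|,|w|<3R\}$, and there
\begin{equation}\label{rho}
g_j=\rho^{-2}(d\tau^2+d\theta^2),\qquad \rho=\frac{\sin\epsilon\tau}{\epsilon}\leq\tau,\qquad \lim_{\epsilon\to0}\rho=\tau .
\end{equation}
Exchanging $z$ and $w$ is an isometry. We use the frame $\eta=dz/z=-dw/w$. The \emph{neck} $\{|z|,|w|\leq R\}$ is the union of the two halves
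$$U_{j,\alpha}=\{\sqrt q\leq|z|\leq R\},\qquad U_{j,\alpha+d}=\{\sqrt q\leq|w|\leq R\}.$$
On $C_0$ we set $U_{0,\beta}=\{0<|z_\beta|\leq R\}$ for $1\leq\beta\leq 2d$. For $j\geq0$, let $F_j=C_j\setminus\bigcup_\beta U_{j,\beta}$.

We recall why, after passing to a subsequence and rotating the cusp coordinates, \emph{$z\circ\psi_j$ and $w\circ\psi_j$ converge to $z_\alpha$ and $z_{\alpha+d}$ in $C^\infty_{\rm loc}$}. The surfaces $C_j$ and $C_0$ have the same area, so the center of an embedded disc of fixed radius in $C_j$ cannot escape to infinity under $\psi_j^{-1}$. Hence the isometries $\psi_j^{-1}\circ z^{-1}$ take each compact subset of $\{0<|z|<3R\}$ into a fixed compact subset of $C_0$. The metrics on both sides converge smoothly. By Arzel\`a--Ascoli, a subsequence converges smoothly to a holomorphic local isometry from the standard cusp to $C_0$ whose circles go once around $p_\alpha$. Its lift to the upper half-plane commutes with the deck translation, so the limit is $z_\alpha^{-1}$ up to a rotation. The same applies to $w$. In particular, the domains $\psi_j^{-1}(F_j)$ stay in a fixed compact set and converge smoothly to $F_0$. We work with such a subsequence until the last paragraph of the article.

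On the collar, a section $s\in\hcal_{j,k}$ has a Laurent expansion
\begin{equation}\label{laurent}
s=\big(a_\alpha+zf_\alpha(z)+wf_{\alpha+d}(w)\big)\eta^k,
\end{equation}
where $a_\alpha=a_\alpha(s)\in\C$, and $f_\alpha$, $f_{\alpha+d}$ are holomorphic in the disc of radius $3R$. Correspondingly, let $\ecal$ be the space of holomorphic sections of $K^k_{C_0}$ that, for each $\alpha\leq d$, have the form
$$\big(a_\alpha+z_\beta f_\beta(z_\beta)\big)\eta^k\quad\text{near }p_\beta,\qquad \beta=\alpha,\ \alpha+d,$$
with $f_\beta$ holomorphic at $0$. By Lemma~\ref{lem-dim}, $\hcal_{0,k}$ is the common kernel of $a_1,\dots,a_d$ in $\ecal$.

For $s\in\hcal_{j,k}$ with $j\geq1$, or $s\in\ecal$ with $j=0$, let $s^\circ$ be the discontinuous section equal to $s$ on $F_j$ and to $s-a_\alpha(s)\eta^k$ on $U_{j,\alpha}\cup U_{j,\alpha+d}$. Set
$$Q_j(s,t)=\langle s^\circ,t^\circ\rangle .$$
This form is positive definite, because $F_j$ is open and meets every component of $C_j$. On $\hcal_{0,k}$, the form $Q_0$ is the $L^2$ product. Distinct powers of $z$ are orthogonal on a neck, so for $j\geq1$ we have the identity
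\begin{equation}\label{split}
\langle s,t\rangle=Q_j(s,t)+\sum_{\alpha=1}^d\lambda_{j,\alpha}^{-2}\,a_\alpha(s)\overline{a_\alpha(t)},
\end{equation}
where $\lambda_{j,\alpha}^{-1}$ is the norm of $\eta^k$ on the neck. With $T=-\log R$, formulas \eqref{norm} and \eqref{rho} give
$$\lambda_{j,\alpha}^{-2}=2\pi\epsilon^{1-2k}\int_{\epsilon T}^{\pi-\epsilon T}\sin^{2k-2}x\,dx .$$
So $\lambda_{j,\alpha}$ is comparable to $\epsilon^{k-1/2}$, while $\sqrt q=e^{-\pi/(2\epsilon)}$. Therefore
\begin{equation}\label{scales}
\lambda_{j,\alpha}\to0,\qquad \sqrt q/\lambda_{j,\alpha}\to0 .
\end{equation}

We say that $s_j\in\hcal_{j,k}$ \emph{converges} to $s\in\ecal$ if $\psi_j^*s_j\to s$ locally uniformly as tensors on $C_0$, the numbers $a_\alpha(s_j)$ tend to $a_\alpha(s)$, and the $2d$ functions $f_\beta$ of $s_j$ tend to those of $s$ uniformly on the closed disc of radius $R$.

\begin{lem}\label{lem-compact}
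Every sequence $s_j\in\hcal_{j,k}$ with $Q_j(s_j,s_j)$ bounded has a convergent subsequence. If $s_j\to s$ and $t_j\to t$, then $Q_j(s_j,t_j)\to Q_0(s,t)$.
\end{lem}

\begin{proof}
The $s_j$ are bounded in $L^2(F_j)$. Near any point of $C_0$, the exponential maps of the metrics $\psi_j^*g_j$ give isometric, hence holomorphic, charts modelled on a fixed hyperbolic disc, and these charts converge smoothly. By Montel's theorem in these charts, a subsequence of $\psi_j^*s_j$ converges locally uniformly on $F_0$ to a holomorphic section $s$.

In particular, on each collar $\phi_j=s_j/\eta^k$ converges uniformly on the circles $|z|=2R$ and $|w|=2R$. The terms of \eqref{laurent} for $s_j$ are
$$a_\alpha(s_j)=\frac1{2\pi i}\oint_{|\zeta|=2R}\frac{\phi_j(\zeta)\,d\zeta}{\zeta},\qquad
f_{j,\alpha}(z)=\frac1{2\pi i}\oint_{|\zeta|=2R}\frac{\phi_j(\zeta)\,d\zeta}{\zeta(\zeta-z)},$$
and $f_{j,\alpha+d}$ is given by the same formula in the coordinate $w$. So they have limits $a_\alpha$, $f_\alpha$, $f_{\alpha+d}$, the functions converging locally uniformly in the disc of radius $2R$. On compact subsets of $\{0<|z|<2R\}$ we have $w=q/z\to0$, and hence $\phi_j\to a_\alpha+zf_\alpha(z)$. Likewise $\phi_j\to a_\alpha+wf_{\alpha+d}(w)$ on $\{0<|w|<2R\}$. Thus $s$ extends to an element of $\ecal$, and $s_j\to s$.

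For the second assertion we may take $t_j=s_j$, by polarization. The integrals over $F_j$ converge to the integral over $F_0$. On $U_{j,\alpha}$ we have $|w|\leq|z|=e^{-\tau}$, so the integrand in \eqref{norm} for $s_j^\circ$ satisfies
$$|zf_{j,\alpha}(z)+wf_{j,\alpha+d}(w)|^2\rho^{2k-2}\leq Ce^{-2\tau}\tau^{2k-2},$$
with $C$ independent of $j$. Extended by zero to $|z|<\sqrt q$, it tends pointwise to $|zf_\alpha(z)|^2\tau^{2k-2}$. Dominated convergence applies, and the same holds on $U_{j,\alpha+d}$.
\end{proof}

\section{Convergence of projective embedding}\label{sec-conv}

We regard a basis of $\hcal_{j,k}$ as a section with values in $\C^{N_k+1}=\C^n\oplus\C^d$, and apply \eqref{laurent} and the notion of convergence to each entry.

\begin{lem}\label{lem-basis}
Along a subsequence, there are orthonormal bases $S_j$ of $\hcal_{j,k}$ such that
$$S_j\to S_0=(s_1,\dots,s_n,0,\dots,0),\qquad \lambda_{j,\alpha}^{-1}a_\alpha(S_j)\to v_\alpha\quad(1\leq\alpha\leq d),$$
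where $s_1,\dots,s_n$ is the given orthonormal basis of $\hcal_{0,k}$.
\end{lem}

\begin{proof}
The common kernel of $a_1,\dots,a_d$ in $\hcal_{j,k}$ has dimension at least $n$. Choose a $Q_j$-orthonormal basis $s_{j,1},\dots,s_{j,n},t_{j,1},\dots,t_{j,d}$ of $\hcal_{j,k}$ with the $s_{j,i}$ in this kernel. By Lemma~\ref{lem-compact}, a subsequence converges to a $Q_0$-orthonormal family $s_1,\dots,s_n,t_1,\dots,t_d$ in $\ecal$. The $s_i$ lie in $\hcal_{0,k}$, so by Lemma~\ref{lem-dim} they form an orthonormal basis of it. After applying a fixed unitary matrix to the $s_{j,i}$, we may assume that it is the given one.

The matrix $(a_\alpha(t_\beta))$ is invertible. Otherwise a nontrivial combination of the $t_\beta$ would lie in $\hcal_{0,k}$, which is the span of the $s_i$. Hence the matrices $(a_\alpha(t_{j,\beta}))$ are invertible for large $j$, and their inverses converge. Replacing the $t_{j,\beta}$ by the corresponding linear combinations, we obtain convergent sequences with $a_\alpha(t_{j,\beta})=\delta_{\alpha\beta}$, still $Q_j$-orthogonal to the $s_{j,i}$. Put
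$$B_j=(s_{j,1},\dots,s_{j,n},\lambda_{j,1}t_{j,1},\dots,\lambda_{j,d}t_{j,d}).$$
Then $B_j\to S_0$ and $a_\alpha(B_j)=\lambda_{j,\alpha}v_\alpha$. By \eqref{split}, the first $n$ entries of $B_j$ are $L^2$-orthonormal and orthogonal to the last $d$, and
$$\langle\lambda_{j,\alpha}t_{j,\alpha},\lambda_{j,\beta}t_{j,\beta}\rangle=\delta_{\alpha\beta}+\lambda_{j,\alpha}\lambda_{j,\beta}\,Q_j(t_{j,\alpha},t_{j,\beta})\to\delta_{\alpha\beta}.$$
So the Gram--Schmidt process gives orthonormal bases $S_j=M_jB_j$ with matrices $M_j\to I$. These have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first work along the subsequence of Lemma~\ref{lem-basis}, with $\Phi_{j,k}=[S_j]$. Since $\CP^{N_k}$ is compact, it is enough to show that every accumulation point of a sequence $y_j\in\Phi_{j,k}(C_j)$ lies in $Y$, and that the limits of such sequences are dense in $Y$.

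The section $S_0$ has no zero on $C_0$, so $\Phi_{j,k}\circ\psi_j\to\Phi_{0,k}$ locally uniformly. Hence every point of $\Phi_{0,k}(C_0)$ is a limit, and the sets $\Phi_{j,k}(F_j)$ accumulate only on $\Phi_{0,k}(C_0)$.

It remains to treat the halves of the necks. By symmetry we consider $U_{j,\alpha}$ with $\alpha\leq d$, and we write $\lambda_j=\lambda_{j,\alpha}$. Near $p_\alpha$ we have $S_0=z_\alpha f(z_\alpha)\eta^k$, where $f$ takes values in $\C^n\oplus0$. Since $z_\alpha\eta^k$ is a frame of $L$ and $L$ has no base point, $f$ has no zero in the closed disc of radius $R$, and $\Phi_{0,k}=[f]$ there. On $U_{j,\alpha}$ we have $|w|\leq\sqrt q=o(\lambda_j)$ by \eqref{scales}. So \eqref{laurent} and Lemma~\ref{lem-basis} give, uniformly on $U_{j,\alpha}$,
\begin{equation}\label{neck}
S_j/\eta^k=\lambda_j\big(v_\alpha+o(1)\big)+z\big(f(z)+o(1)\big).
\end{equation}

Take points of $U_{j,\alpha}$ with coordinates $z=\zeta_j$. Every subsequence has a further subsequence along which
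$$\zeta_j\to\zeta,\qquad \frac{(\lambda_j,\zeta_j)}{\lambda_j+|\zeta_j|}\to(x,y)\neq(0,0).$$
The vectors $v_\alpha$ and $f(\zeta)$ are linearly independent, so \eqref{neck} gives
$$\Phi_{j,k}(\zeta_j)\to[xv_\alpha+yf(\zeta)].$$
If $\zeta\neq0$, then $x=0$ and this point is $[f(\zeta)]\in\Phi_{0,k}(C_0)$. If $\zeta=0$, it lies on $\ell_\alpha$. Conversely, let $c\in\C^*$. By \eqref{scales}, the point $z=c\lambda_j$ belongs to $U_{j,\alpha}$ for large $j$, and by \eqref{neck} its image tends to $[v_\alpha+cf(0)]$. These points are dense in $\ell_\alpha$. Thus $\Phi_{j,k}(C_j)\to Y$ along the subsequence.

Finally, we return to the whole sequence. Let $\delta_j$ be the minimum, over all orthonormal bases of $\hcal_{j,k}$, of the Hausdorff distance between $\Phi_{j,k}(C_j)$ and $Y$. The set $Y$ was fixed in advance, and the argument above applies to any subsequence of $(C_j)$. So every subsequence of $(\delta_j)$ has a further subsequence tending to $0$. Hence $\delta_j\to0$, and the minimizing bases satisfy the theorem.
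\end{proof}

\end{document}
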